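# A short proof of the full scaling limit of critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia and Newman proved that the interface loops of critical site percolation on the triangular lattice converge to a collection of nonsimple loops built from SLE$_6$ curves. We give a short proof from the same starting point: convergence of one interface, and classical crossing estimates. The proof works in every Jordan domain and in the plane, and conformal invariance follows at once. The main simplification is that Menger's theorem bounds the number of macroscopic exploration paths, over all generations together, by a count of disjoint crossings.

## 1. Introduction

Smirnov [Sm] proved Cardy's formula and outlined the convergence of one percolation interface to Schramm's SLE$_6$ [Sc]. Camia and Newman gave a detailed proof of that convergence in [CN2]; see [W, KS1] for another approach.

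Taking it as an input, they proved in [CN1] that the collection of *all* interfaces converges, in a disc and in the plane, and they constructed the limit by iterating SLE$_6$. The extension to Jordan domains is sketched in [CN3]. The limit is now called CLE$_6$ [Sh].

Later loop-convergence theorems for other models use branching SLE [KS2, O], the Markovian characterization of CLE [BH], or near-critical quad-crossing limits [Y]. For critical percolation, I know of no simpler route from one interface to all loops than that of [CN1].

We reprove the main theorem of [CN1], namely its Theorems 1 and 3, including the infinite-volume limit. (Numbering follows the arXiv version.) The theorem, the construction, and the plan of following the construction on the lattice are due to Camia and Newman. Like them, we quote the convergence of one interface. We quote no result of [CN1]. The proof is new in three places.

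1. **Termination is a counting argument.** Different exploration paths cross different triangles, so each site borders at most six of them. By Menger's theorem, many long explorations force many disjoint crossings. This one lemma replaces the shrinking, adjacency and labelling lemmas [CN1, Lemmas 6.4–6.6], where disjoint crossings bound only the number of branches. It holds for all choices of endpoints simultaneously, so no second algorithm has to be analysed.

2. **Near misses of the boundary are excluded by changing the target.** This works for any Jordan boundary, so the first step and the later steps need no separate treatment. A related device, enlarging the domain, appears in [SW].

3. **One compactness argument controls all the domains left by a path.** We describe the exploration by peeling, as in [An]. The boundary of each domain is then listed in the order of the path, and inherits its modulus of continuity. As in [ADA, CN1], the six-arm bound rules out pinch points.

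Beyond the inputs in Section 2.4, we need neither Aizenman–Burchard tightness, nor Radó's theorem, nor continuity of SLE in the domain. The proof occupies Sections 3–6. Section 7 deduces the properties of the limit listed in [CN1, Theorem 2].

## 2. Statement and inputs

### 2.1. Percolation

Colour the sites of $\delta(\mathbb Z+e^{i\pi/3}\mathbb Z)$ blue or yellow by independent fair coins. Interfaces run on the dual lattice, through the midpoints of bichromatic edges, with blue on their right. Let $\Gamma^\delta$ be the family of all interface loops.

Jordan domains are always bounded. A *polygon* is a Jordan domain bounded by a simple lattice cycle. Let $\Gamma(P)$ be the family of interface loops in a polygon $P$ when its boundary sites are coloured blue. The triangle $\Delta$ with corners $0,1,e^{i\pi/3}$ is a polygon whenever $\delta=1/n$.

Two boundary points $a\ne b$ cut the boundary of a Jordan domain into a closed left arc $\mathsf L$, running clockwise from $a$ to $b$, and a closed right arc $\mathsf R$. In a polygon we take $a,b$ to be midpoints of edges. The *exploration path* is the interface from $a$ to $b$ obtained by pretending that the sites of $\mathsf L$ are yellow and those of $\mathsf R$ are blue.

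Curves and unrooted oriented loops are compared by the uniform distance $d$, minimized over orientation-preserving reparametrizations. Objects at distance zero are identified. Jordan domains *converge* if their counterclockwise boundaries converge for $d$. Every Jordan domain is a limit of polygons as $\delta\to0$.

### 2.2. The Camia–Newman construction

A *cell* is a Jordan domain $U$ with a type: blue, yellow or mixed. A mixed cell also carries two distinct boundary marks $a,b$ and a curve $e$ from $b$ to $a$. The *size* of a cell is $\operatorname{diam}U$, or $\operatorname{diam}(U\cup e)$ if it is mixed. The size of a loop is its diameter.

Fix a Jordan domain $D$. A *rule* measurably assigns boundary marks $a,b$ to each blue or yellow cell $U\subset D$, so that
$$\inf\{|a-b|:\operatorname{diam}U\ge\varepsilon\}>0\qquad\text{for every }\varepsilon>0.$$

To *split* a cell $U$, run a chordal SLE$_6$ curve $\gamma$ in $U$ from $a$ to $b$. If $U$ is mixed, output the concatenated loop $e\gamma$.

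The *children* of $U$ are the components $V$ of $U\setminus\gamma$. A child is a *left* child if $\gamma$, followed by $\mathsf L$ backwards, winds around it. Otherwise it is a *right* child. Left children are yellow and right children are blue, with two exceptions.

- If $U$ is blue, a left child $V$ whose boundary contains a nontrivial arc of $\mathsf L$ is mixed. Its curve $e$ is the excursion of $\gamma$ from $\mathsf L$ that joins the endpoints of the arc $\partial V\cap\mathsf L$.
- If $U$ is yellow, the same applies to right children and $\mathsf R$.

Start from the blue cell $D$ and split every cell that appears, using conditionally independent curves. Let $\Gamma_D$ be the family of loops output. Proposition 3 shows that all this is well defined.

This is the construction of [CN1, §3], where colours are recorded as orientations of boundaries. The rule used there has $|a-b|\ge\operatorname{diam}U/\sqrt2$.

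### 2.3. The theorem

Consider families of loops and cells that have finitely many members of size greater than $\varepsilon$, for each $\varepsilon>0$. Let $\rho(F,G)$ be the infimum of those $\varepsilon$ for which $F$ and $G$ have a partial matching such that:

- matched members have the same type and are within $\varepsilon$ for $d$ (for cells, compare the boundaries, and also the curves $e$);
- unmatched members have size at most $2\varepsilon$.

This is a separable metric; compare [BH].

In the plane we use the topology of [CN1]. Let $\Omega$ be the space of nonempty compact sets of loops on the Riemann sphere, with the Hausdorff metric induced by the spherical version of $d$. It is complete and separable. We regard a loop family as a point of $\Omega$ by adding all constant loops. This moves $\Gamma^\delta$ by a distance tending to zero in probability, since any fixed disc contains a loop around a single site with probability tending to one.

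Write $D_R=\{|z|<R\}$.

**Theorem.** *Let $D$ be a Jordan domain, with any rule.*

**(a)** *Almost surely the construction is well defined and has finitely many cells of size greater than $\varepsilon$, for every $\varepsilon>0$. Each loop of $\Gamma_D$ is nonsimple, and consists of a portion of one SLE$_6$ followed by another SLE$_6$.*

**(b)** *If polygons $P_n$ of mesh $\delta_n\to0$ converge to $D$, then $\Gamma(P_n)\to\Gamma_D$ in law for $\rho$. The law of $\Gamma_D$ is independent of the rule and is conformally invariant.*

**(c)** *As $\delta\to0$, $\Gamma^\delta$ converges in law in $\Omega$. Its limit $\Gamma$ is also the limit of $\Gamma_{D_R}$ as $R\to\infty$. Moreover, $\Gamma$ and $\Gamma_{D_R}$ can be coupled so that their loops meeting $D_r$ coincide with probability at least $1-C(r/R)^\alpha$, where $C,\alpha>0$ are absolute constants.*

### 2.4. Results used

**(S) One interface** [CN2, Theorem 5]. Suppose polygons of mesh tending to zero converge to a Jordan domain $U$, and their marks converge to $a\neq b$. Then their exploration paths converge in law, for $d$, to SLE$_6$ in $U$ from $a$ to $b$.

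The lattice domains of [CN2] correspond to polygons without chords, a chord being an inner edge that joins two boundary sites. This makes no difference. Since $\partial U$ is simple, chords cut off pieces of uniformly vanishing diameter. Removing these pieces changes only vanishing initial and final parts of the exploration path.

**(L) Basic facts on SLE$_6$** [RS]. The curve $\gamma:[0,1]\to\overline U$ is continuous, has double points, and reaches $b$ only at time $1$. For $t<1$, let $U_t$ be the component of $U\setminus\gamma[0,t]$ adjacent to $b$. For every $t'>t$, the set $\gamma[t,t']$ lies in $\overline{U_t}$ and meets $U_t$. In particular, $\gamma$ is constant on no interval.

**(A) Arms.** An *arm* is a monochromatic path crossing the annulus $A(x;r,R)=\{r<|z-x|<R\}$. "Six arms" means six disjoint arms, not all of one colour. There are $C,\alpha>0$ such that, for $\delta\le r<R$,
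$$\mathbb P(\text{an arm})\le C(r/R)^\alpha,\qquad \mathbb P(\text{six arms})\le C(r/R)^{2+\alpha}.$$
The first bound is Russo–Seymour–Welsh (RSW). The second is the five-arm bound [KSZ, Lemma 5], [N, §5.2] combined with Reimer's inequality [R]. We ignore changes of order $\delta$ in radii.

Covering a bounded set $K$ by $O(r^{-2})$ discs of radius $r$ gives, for fixed $R$,
$$\lim_{r\to0}\limsup_{\delta\to0}\mathbb P\big(A(x;r,R)\text{ has six arms for some }x\in K\big)=0.\tag{1}$$

We also use the RSW bound for rectangles, the BK inequality (see [G]), and Menger's theorem.

## 3. Splitting on the lattice

A lattice cell is a polygon whose boundary sites are coloured and whose interior sites are unrevealed. Its boundary is all blue, all yellow, or mixed. A mixed cell has marks $a,b$ with $\mathsf L$ yellow and $\mathsf R$ blue, and carries an interface $e$ from $b$ to $a$ outside the polygon.

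We split a marked cell $P$ by running its exploration path and removing the triangles that the path crosses, one at a time. At each stage there is a remaining polygon, with an entrance edge $\{v_{\rm l},v_{\rm r}\}$ and the exit $b$. Its boundary sites form a left list and a right list, each read from the exit to the entrance. The path enters the triangle $\{v_{\rm l},v_{\rm r},v\}$.

- If $v$ is interior to the remaining polygon, reveal its colour. Append it to the left list if it is yellow, and to the right list if it is blue.
- If $v$ is on the left list, the part of that list from $v$ to $v_{\rm l}$, closed by the edge $\{v_{\rm l},v\}$, bounds a *left child*. Cut this child off and delete the entries after $v$. The child may degenerate to a single edge.
- If $v$ is on the right list, do the same on the right.

The process stops when the path reaches $b$. The removed triangles and the children tile $P$, and the interior sites of the children are still unrevealed.

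Call the boundary sites of $P$ *old* and the sites just revealed *new*. The left list always consists of consecutive old sites, followed by new yellow sites in the order of their revelation. So the boundary of a left child is a cycle
$$o_1,\dots,o_i,\ w_1,\dots,w_j,\tag{2}$$
where the $o$'s are consecutive on $\mathsf L$, and the $w$'s are new and in order of revelation. Either group may be empty.

If $j\ge1$, the child's *time interval* runs from the revelation of $w_1$ to the moment the child is cut off. Say that the path *touches* a site while it crosses a triangle having that site as a vertex. Touching an old left site would delete $w_1$ from the list. Hence:

**(P1)** During the time interval of a left child, the path touches $\mathsf L$ at most in the first and last triangles.

Suppose $P$ is blue. Its children are monochromatic, except for the left children with $i,j\ge1$, which are mixed. During the time interval of such a child, the path has a truly yellow site on its left, so it follows a true interface. That interface enters the first triangle through $\{o_i,w_1\}$ and leaves the last through $\{w_j,o_1\}$. We take this piece as the child's curve $e$. The exploration path of the child completes $e$ to a loop. (In a degenerate child, $e$ is already a loop.) Every triangle removed outside these time intervals has three blue vertices, and so carries no interface.

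The case of yellow $P$ is symmetric. If $P$ is mixed, its exploration path $\gamma$ is a true interface. We then output $e\gamma$, and all the children are monochromatic. We never split degenerate cells. By induction:

**(P2)** After any sequence of splittings starting from a blue polygon $P$, the outputs are distinct loops of $\Gamma(P)$. Every other loop lies in an unsplit cell, or in the union of an unsplit mixed cell and its curve $e$. Its diameter is therefore at most the size of that cell.

**Lemma 1 (few long explorations).** *For every $\eta>0$ there are $C,c>0$ with the following property. Start from the blue polygon $\Delta$ at mesh $1/n$, with $n$ sufficiently large. For every $k$, the probability that some sequence of splittings contains $k$ exploration paths of diameter greater than $\eta$ is at most $Ce^{-ck}$.*

*Proof.* In each splitting, at least one of the arcs $\mathsf L,\mathsf R$ really has its pretended colour. The sites along that side of the exploration path form a connected monochromatic set. Different explorations remove different triangles, and a site belongs to six triangles. So each site lies in at most six of these sets.

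Fix $M=M(\eta)$ horizontal and vertical strips of width $\eta/10$, such that every connected subset of $\overline\Delta$ of diameter at least $\eta/2$ crosses one of them. Then $k$ long explorations give at least $k/(2M)$ crossings of one strip in one colour, using each site at most six times.

At least $k/(12M)$ sites must therefore be deleted to destroy all crossings of that strip in that colour within $\overline\Delta$. By Menger's theorem, there are at least $k/(12M)$ disjoint crossings. Since $\Delta$ is convex, all but the two outermost avoid $\partial\Delta$ inside the strip.

By RSW, a crossing by interior sites has probability at most $q=q(\eta)<1$. By BK, the probability in the lemma is at most $2Mq^{k/(12M)-2}$. ∎

## 4. Boundary visits of SLE$_6$

The next fact is standard. We include its derivation from our inputs.

**Lemma 2.** *Almost surely, SLE$_6$ in a Jordan domain visits no boundary point twice. Its visits to each of $\mathsf L$ and $\mathsf R$ occur in order from $a$ to $b$.*

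*Proof.* By conformal invariance, work in $\Delta$ with $a,b$ two of the corners. By (S), realize $\gamma$ as an almost sure limit of exploration paths $\gamma_n$ of mesh $1/n$.

Suppose a boundary point $x$, not a corner, is visited twice. Then there is a rational $R$ such that, for every $r<R$ and all large $n$, the path $\gamma_n$ crosses the half-annulus $A(x;r,R)\cap\Delta$ four times. The three sectors between these crossings contain three disjoint arms of interior sites, not all of one colour.

For fixed $x$, this three-arm event and its mirror image across the side of $\Delta$ are independent, and together they give six arms. So the event has probability $O((r/R)^{1+\alpha/2})$. Cover $\partial\Delta$ by $O(1/r)$ discs of radius $r$ and let $r\to0$. This shows that no such $x$ exists. A double visit to a corner gives an arm between two crossings, and is excluded by the one-arm bound.

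For the order, suppose $\gamma(t)=y\in\mathsf L\setminus\{b\}$, and let $y'\in\mathsf L$ be a point between $a$ and $y$ that has not yet been visited. Then $\gamma[0,t]$ separates a neighbourhood of $y'$ from $b$. By (L), $y'$ is never visited. The same argument applies to $\mathsf R$. ∎

## 5. One splitting converges

**Proposition 3.** *Let lattice cells $P_n$ of mesh $\delta_n\to0$ converge to a cell $U$ of the same type, and let their marks $a_n,b_n$ converge to $a\ne b$. Let $\gamma_n$ be the exploration paths, and $\gamma$ the SLE$_6$ in $(U,a,b)$.*

*Almost surely, the children of $U$ are well-defined cells, and only finitely many exceed any given positive size. The pair consisting of $\gamma_n$ and the family of children of $P_n$ converges in law, for $d$ and $\rho$, to the corresponding pair for $\gamma$.*

*Proof.* Fix a countable dense set of points $c\in\partial U\setminus\{a,b\}$. For each, choose boundary midpoints $c_n\to c$. Let $\gamma_n^c$ be the exploration path from $a_n$ to $c_n$ in the same colouring as $\gamma_n$.

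Extend the colouring of the interior sites to the plane by fair coins. For rational $R>0$, let $r_n(R)$ be the infimum of the $r<R$ such that $A(x;r,R)$ has six arms for some $x\in\overline U$. Put $r_n(R)=R$ if there is no such $r$.

It suffices to prove convergence along some subsequence of any given subsequence. By (S), (1) and Skorokhod's theorem, we may therefore assume that almost surely
$$\gamma_n\to\gamma,\qquad \gamma_n^c\to\gamma^c\ \text{ for all }c,\qquad \lim_n r_n(R)>0\ \text{ for all }R.\tag{3}$$
Here $\gamma^c$ is an SLE$_6$ from $a$ to $c$. We need nothing about the joint law of these curves.

Fix an outcome for which (3), (L) and Lemma 2 hold. The rest of the proof is deterministic. Parametrize so that $\gamma_n\to\gamma$ uniformly. Since $\gamma$ is constant on no interval, the longest time that $\gamma_n$ spends in one triangle tends to zero. Write $\mathsf L_n$ for the left arc of $P_n$.

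**Step 1: no near misses.** *If $\gamma(t)\in\mathsf L$ and $0<t-h<t+h<1$, then $\gamma_n$ touches $\mathsf L_n$ during $[t-h,t+h]$ for all large $n$. The same holds on the right.*

Put $y=\gamma(t)$. By Lemma 2, $\gamma[0,t-h]$ misses the arc $[y,b]$ of $\mathsf L$. It therefore misses $[c,b]$ for some $c$ in our dense set, strictly between $a$ and $y$.

If the assertion fails, then for infinitely many $n$ the path $\gamma_n$ does not touch $[c_n,b_n]$ before time $t+h$. The definitions of $\gamma_n$ and $\gamma_n^c$ differ only in the colour pretended on this arc. So $\gamma_n|_{[0,t+h]}$ is an initial piece of $\gamma_n^c$. In the limit, $\gamma|_{[0,t+h]}$ is an initial piece of $\gamma^c$.

Both curves continue beyond $\gamma[0,t]$, so this set contains neither $b$ nor $c$. It joins $a$ to $y$, and hence separates $b$ from $c$ in $U$. By (L) for $\gamma$, the set $\gamma[t,t+h]$ meets the component adjacent to $b$. By (L) for $\gamma^c$, it lies in the closure of the component adjacent to $c$. This is a contradiction.

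**Step 2: limits of children are children.** *Let $Q_n$ be children of $P_n$, along a subsequence, with sizes bounded below. Along a further subsequence, $Q_n$ converges to a Jordan domain $V$ that is a component of $U\setminus\gamma$. The types and the curves $e$ converge to those prescribed for $V$ in Section 2.2.*

We pass to subsequences freely. By symmetry, let $Q_n$ be a left child, with boundary as in (2). It has new sites. Otherwise its boundary would be a piece of $\mathsf L_n$ with adjacent endpoints, and this shrinks to a point because $\mathsf L$ is simple.

Let $[s_n,t_n]\to[s,t]$ be the time interval of $Q_n$. By (P1) and Step 1,
$$\gamma(u)\notin\mathsf L\qquad\text{for }s<u<t.\tag{4}$$

If $Q_n$ has no old sites, put $O=\emptyset$. If it has old sites, they form a path converging to the subarc $O$ of $\mathsf L$ from $\gamma(t)$ to $\gamma(s)$. In that case $s<t$, since otherwise the size of $Q_n$ would tend to zero. Then $\gamma|_{[s,t]}$ is an excursion from $\mathsf L$ by (4), and $O$ is nontrivial by Lemma 2.

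Parametrize the path $w_1,\dots,w_j$ so that it is at each site at the time that site is revealed, interpolating linearly and keeping it constant before and after. Its oscillation on any time interval exceeds that of $\gamma_n$ by at most $4\delta_n$. By Arzelà–Ascoli, $\partial Q_n$ converges to a nonconstant loop $J$ with
$$O\subset J\subset O\cup\gamma[s,t].\tag{5}$$

We claim that if sites $p_n,q_n$ of $\partial Q_n$ tend to the same point $x$, then along a subsequence one of the two arcs of $\partial Q_n$ between them shrinks to $x$. There are four cases.

*Both sites are old.* The arc of old sites between them shrinks, because $\mathsf L$ is simple.

*Both are new, and $x\in\partial U$.* By Lemma 2, their revelation times have the same limit. So the arc of new sites between them shrinks.

*The site $p_n$ is old and $q_n$ is new.* Then $x\in\mathsf L$. By (4), the revelation time of $q_n$ tends to $s$ or to $t$. If it tends to $s$, the new arc from $w_1$ to $q_n$ shrinks. The neighbour $o_i$ of $w_1$ then tends to $x$, so the old arc from $p_n$ to $o_i$ shrinks as well. If it tends to $t$, argue in the same way with $w_j$ and $o_1$.

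*Both are new, and $x\in U$.* If neither arc shrinks, both leave the disc of radius $2R$ about $x$, for some rational $R$ with $2R<\operatorname{dist}(x,\partial U)$. Fix any $r<R$. For large $n$, the simple cycle $\partial Q_n$ crosses $A(x;r,R)$ four times. Its sites there are new, so this gives four disjoint yellow arms.

Since $\gamma_n$ passes the new sites in order, it enters the inner disc, leaves the outer disc, and enters the inner disc again. These two inward crossings cut the annulus into two sectors, one to the right of each crossing. The sites along their right sides give two disjoint blue arms. Thus there are six arms for every $r$ and all large $n$, contradicting (3).

This proves the claim. Consequently, whenever $J$ takes the same value at two parameters, it is constant on one of the two parameter arcs between them. So $J$ is a Jordan curve, up to intervals of constancy. Let $V$ be its interior.

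Winding numbers converge, so each point of $V$ has a neighbourhood contained in $Q_n$ for large $n$. Hence $V\subset U\setminus\gamma$. Since $\partial V\subset\partial U\cup\gamma$, the domain $V$ is a component of $U\setminus\gamma$. By winding numbers again, it is a left child.

By (4) and (5), $\partial V$ contains a nontrivial arc of $\mathsf L$ exactly when $Q_n$ has old sites, and then $\partial V\cap\mathsf L=O$. So the types agree. In the mixed case, the curves $e$ converge to $\gamma|_{[s,t]}$. By Lemma 2, this is the only excursion joining the endpoints of $O$.

**Step 3: matching.** Enumerate the components $V_1,V_2,\dots$ of $U\setminus\gamma$, and fix a closed disc in each. For large $n$, the disc in $V_k$ lies in a child $Q_n^k$ of $P_n$. The only possible limit of $Q_n^k$ in Step 2 is $V_k$. Hence $V_k$ is a well-defined cell and $Q_n^k\to V_k$.

Fix $\varepsilon>0$. There is a $K$ such that, for large $n$, every child of $P_n$ of size greater than $\varepsilon$ is among $Q_n^1,\dots,Q_n^K$. Otherwise we could choose such children along a subsequence so that, for each $k$, they eventually differ from $Q_n^k$. By Step 2, a further subsequence converges to some $V_k$. Its terms eventually contain the disc in $V_k$, so they equal $Q_n^k$, a contradiction.

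It follows that $V_k$ has size at most $\varepsilon$ for every $k>K$. Matching $Q_n^k$ with $V_k$ for $k\le K$ shows that the two families are eventually within $\varepsilon$ for $\rho$. ∎

Every marked Jordan domain is a limit of marked polygons, and the parent's curve $e$ played no role above. So the almost sure assertions of Proposition 3 hold for every cell, and the construction of Section 2.2 is well defined.

## 6. Proof of the theorem

The order of splitting does not affect the law of the tree of cells. We always split a largest available cell, breaking ties by a fixed enumeration of the rational points. Let $\gamma_m$ be the $m$th curve drawn. Let $F_m$ be the family of output loops and unsplit cells after $m$ steps, and let $\sigma_m$ be the largest size of a cell in $F_m$.

A child and its curve $e$ lie in the closure of the parent. So $\sigma_m$ is nonincreasing, and every loop of $\Gamma_D$ not yet output has diameter at most $\sigma_m$.

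### Finitely many steps

Let $P_n\to D$. We claim that, for each $m$, one can perform $m$ lattice splittings starting from the blue cell $P_n$, choosing cells and marks independently of the unrevealed colours, so that
$$(\gamma_1^n,\dots,\gamma_m^n,F_m^n)\longrightarrow(\gamma_1,\dots,\gamma_m,F_m)\quad\text{in law}.\tag{6}$$
Here the left side denotes the corresponding lattice objects.

For $m=0$ this is the hypothesis. Given (6), couple so that the convergence is almost sure. Let $U$ be the next continuum cell, with marks $a,b$. Let $Q_n$ be the lattice cell containing the first rational point of $U$. For large $n$ this is the partner of $U$ in the matching. So $Q_n\to U$, and the rest of $F_m^n$ converges to the rest of $F_m$.

If $U$ is mixed, the marks of $Q_n$ converge to $a,b$. Otherwise, mark the boundary midpoints of $Q_n$ nearest to $a$ and $b$. Split $Q_n$ using fresh fair coins. (Skip the step for the finitely many $n$ for which this is impossible.)

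Proposition 3 applies conditionally on everything sampled so far. Concatenation of curves is continuous, so the output loop, if there is one, converges too. Dominated convergence gives (6) for $m+1$.

### Part (a)

We show that $\sigma_m\to0$ almost surely. A conformal map from $\Delta$ to $D$ extends to a homeomorphism of the closures, uniformly continuous in both directions. It carries rules to rules and the construction to the construction. So we may assume $D=\Delta$, and take $P_n=\Delta$ at mesh $1/n$.

Suppose that, with probability $p>0$, we have $\sigma_m\ge\varepsilon$ for all $m$. Each mixed cell is a child of a monochromatic cell, which has only finitely many children of size at least $\varepsilon$. So on this event we split infinitely many monochromatic cells of diameter at least $\varepsilon$. By the definition of a rule, infinitely many $\gamma_m$ then have diameter greater than a fixed $\eta>0$.

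Given $k$, choose $m$ so that, with probability greater than $p/2$, at least $k$ of $\gamma_1,\dots,\gamma_m$ have diameter greater than $\eta$. This is an open condition. By (6), the same bound holds on the lattice for large $n$. Lemma 1 now gives $p/2\le Ce^{-ck}$ for every $k$, which is impossible.

Thus $\sigma_m\to0$. Every cell is eventually split, and only finitely many exceed any positive size. Each loop has the stated form by construction. It is nonsimple because it contains a whole SLE$_6$.

### Part (b)

After the $m$ lattice splittings in (6), colour the unrevealed sites by fair coins. The result is critical percolation in $P_n$. Let $\sigma_m^n$ be the largest size of a cell in $F_m^n$.

By (P2), $\Gamma(P_n)$ is within $\sigma_m^n$, for $\rho$, of the family of loops of $F_m^n$. Likewise, $\Gamma_D$ is within $\sigma_m$ of the family of loops of $F_m$. By (6), these finite families converge in law, and $\sigma_m^n\to\sigma_m$ in law. Letting $n\to\infty$ and then $m\to\infty$ gives $\Gamma(P_n)\to\Gamma_D$ in law.

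The law of $\Gamma(P_n)$ involves no rule, so the law of $\Gamma_D$ does not depend on the rule. If $f:D\to D'$ is a conformal map between Jordan domains, then $f(\Gamma_D)$ is the construction in $D'$ for the transported rule. It therefore has the law of $\Gamma_{D'}$.

### Part (c)

Choose polygons $P_R^\delta\to D_R$, and define $\Gamma(P_R^\delta)$ and $\Gamma^\delta$ from the same coins. Let $r<R/4$, and let $\delta$ be small. If $A(0;2r,R/2)$ has no arm, then no interface crosses it, so the two families have the same loops meeting $D_r$. By (A), this has probability at least $1-C(r/R)^\alpha$, after enlarging $C$. All other loops are within spherical distance $O(1/r)$ of the constant loop at infinity.

Take $r=\sqrt R$. For all small $\delta$, the Prokhorov distance in $\Omega$ between the laws of $\Gamma^\delta$ and $\Gamma(P_R^\delta)$ is then at most some $\varepsilon_R$, with $\varepsilon_R\to0$ as $R\to\infty$. By (b), $\Gamma(P_R^\delta)\to\Gamma_{D_R}$ in law in $\Omega$.

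Hence the laws of $\Gamma^\delta$ are Cauchy as $\delta\to0$. They converge to the law of some $\Gamma$, which is within $\varepsilon_R$ of the law of $\Gamma_{D_R}$.

Finally, fix $r$ and $R$, and take a subsequential limit in law of the pair $(\Gamma^\delta,\Gamma(P_R^\delta))$. The loops meeting $D_r$ form an open set, and agreement on an open set is preserved under Hausdorff limits. This gives the stated coupling. In particular, the nonconstant loops of $\Gamma$ are those supplied by the construction in large discs, and are nonsimple. ∎

## 7. Properties of the limit

This section is not needed for the theorem. As in [CN1], the following properties are quick consequences of it. Here "loop" means nonconstant loop.

**Corollary.** *Fix $z\in\mathbb C$. Almost surely:*

1. *$\Gamma$ has countably many loops. They do not cross, and no point is visited three times in total.*
2. *The point $z$ is surrounded by nested loops of arbitrarily small and arbitrarily large diameter. Only finitely many of them lie in any annulus $A(z;r,R)$.*
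3. *Any two loops are joined by a finite chain of touching loops.*

*Proof.* (1) By the coupling in (c), it suffices to consider $\Gamma_{D_R}$ and interior points of $D_R$. By (b), its countably many loops are simultaneous limits of disjoint simple loops, so they do not cross. Three visits to one point would give six interface crossings, hence six arms, in annuli with arbitrarily small inner radius. The bound (1) of Section 2.4 excludes this.

(2) If $A(z;r,R)$ has no arm, it contains circuits of both colours, and so an interface loop around $z$. Containing a loop around $z$ in the closed annulus is a closed condition in $\Omega$. It therefore has probability at least $1-C(r/R)^\alpha$ for $\Gamma$. Let $r\to0$ or $R\to\infty$. Nesting is inherited from the lattice, and finiteness follows from (a) and (c).

(3) Let $X$ be the union of $\partial D$ and the loops of $\Gamma_D$ joined to it by a finite chain. Suppose a monochromatic cell, say blue, has its boundary in $X$. By Lemma 2, each excursion of its curve from $\mathsf L$ spans an unvisited arc, and so belongs to a mixed child. That child's loop touches the boundary of the cell, and hence lies in $X$.

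It follows that the curves drawn in the cell and in its mixed children lie in $X$. So do the boundaries of all the cells they create. By induction, every loop of $\Gamma_D$ is joined to $\partial D$ by a finite chain.

By item 2, any two loops of $\Gamma$ are surrounded by a third loop $\lambda$, contained in some $D_r$. When the coupling in (c) succeeds, the chains from the two loops to $\partial D_R$ must meet $\lambda$. Up to their first meeting with $\lambda$, these chains consist of loops meeting $D_r$, hence of loops of $\Gamma$. Let $R\to\infty$ and then $r\to\infty$. ∎
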